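\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Su}{\Sigma}
\newcommand{\Sc}{\mathcal{R}}
\newcommand{\Ex}{\mathcal{E}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Area--angular momentum inequalities for black holes in even dimensions
and with negative cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stable, axially symmetric black hole horizon in four dimensions satisfies
$8\pi|J|\leq A$ when $\Lambda\geq0$. We extend this result in two directions.
In every even dimension $D=2n+2$, a stable spherical horizon with $U(n)$
symmetry satisfies $8\pi|J|\leq\sqrt{D-3}\,A$, and only the extreme
Myers--Perry horizon gives equality. For $D\geq6$ the symmetry cannot be
reduced to that of a maximal torus: the area and the angular momenta are then
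completely unconstrained. In four dimensions we remove the condition
$\Lambda\geq0$ and prove the sharp Kerr--Newman--anti-de Sitter inequality
conjectured by Hennig.
\end{abstract}

\section{Geometric inequalities for horizons}

The isoperimetric inequality survives the passage from the plane to higher
dimensions and to hyperbolic space. Its formula changes, but the optimal object
is still a ball. It is natural to ask whether the inequalities for black holes
are equally robust.

We study this question for the quasi-local inequality
\begin{equation}\label{eq:AJ}
  8\pi|J|\leq A \quad(=\text{Extreme Kerr throat}),
\end{equation}
which is Theorem 3.2 of Dain's review \cite{Dain}. As in that article, the case
of equality is named in parentheses. Here $A$ and $J$ are the area and the
angular momentum of a stable, axially symmetric, marginally trapped surface.
The spacetime has dimension $D=4$, satisfies the dominant energy condition, and
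has cosmological constant $\Lambda\geq0$.

The global inequalities of \cite{Dain}, which involve the mass, and the related
uniqueness problem have seen much recent progress; see for instance
\cite{HKWX,OAI}. For \eqref{eq:AJ}, two restrictions have remained. To our
knowledge no version of it was known for spherical horizons in dimension
$D\geq6$, and no sharp version was known for $\Lambda<0$. We treat the first
problem in all even dimensions and the second in four dimensions.

Section \ref{s:phys} extracts the candidate inequalities from the stationary
solutions. Section \ref{s:thm} states the theorems and compares them with
earlier work. Section \ref{s:proofs} contains the proofs, and section
\ref{s:open} lists what is left open.

\section{Physical picture}\label{s:phys}

In dimension $D=2n+2$ a black hole can rotate in $n$ orthogonal planes. The
Myers--Perry solution \cite{MP} has a mass parameter $\mathsf m$ and rotation
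parameters $a_1,\dots,a_n$. Its horizon radius $r_+$ is the largest root of
$\prod_i(r^2+a_i^2)=\mathsf m r$, and
\begin{equation}\label{eq:MPAJ}
  A=|S^{2n}|\,\mathsf m\,r_+,\qquad 8\pi J_i=|S^{2n}|\,\mathsf m\,a_i .
\end{equation}
The surface gravity is non-negative, which means that
$\sum_i 2r_+^2/(r_+^2+a_i^2)\geq1$. By \eqref{eq:MPAJ} this reads
\begin{equation}\label{eq:MP}
  \frac12\leq\sum_{i=1}^n\frac{A^2}{A^2+(8\pi J_i)^2}
  \quad(=\text{Extreme Myers--Perry}).
\end{equation}
When all the $J_i$ are equal to $J$, the rotational symmetry grows from
$U(1)^n$ to $U(n)$, and \eqref{eq:MP} becomes $8\pi|J|\leq\sqrt{2n-1}\,A$.

The heuristic argument of \cite{Dain} suggests that such a temperature bound
should persist for dynamical horizons. In a symmetric vacuum evolution the
$J_i$ are conserved and $A$ increases. The mass computed from $(A,J_i)$ with
the stationary formula then increases exactly when the temperature is
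non-negative.

For $n\geq2$, however, there is a reason to doubt \eqref{eq:MP}. A black hole
that spins in a single plane can have arbitrarily large $J_i/A$ \cite{MP,EM}.
Two such horizons, spinning in different planes, could be joined by a thin
neck, since in high dimension a neck need not spoil stability. Areas and
angular momenta would add, and \eqref{eq:MP} would fail. With $U(n)$ symmetry
there is only one angular momentum, and the bound on it is preserved under
addition. So we expect the equal-spin inequality to hold and the general one to
fail.

In four dimensions, non-negativity of the temperature of the
Kerr--Newman--(anti-)de Sitter black hole of charge $Q$ gives \cite{CCK,Hennig}
\begin{equation}\label{eq:KN}
  \Big(\frac{8\pi J}{A}\Big)^2\leq
  \Big(1-\frac{\Lambda A}{4\pi}-\frac{4\pi Q^2}{A}\Big)
  \Big(1-\frac{\Lambda A}{12\pi}+\frac{4\pi Q^2}{A}\Big),
\end{equation}
with equality for the degenerate horizons. For $\Lambda<0$ the extreme
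uncharged black holes violate \eqref{eq:AJ}. Hennig conjectured that
\eqref{eq:KN} is the correct replacement for general black holes
\cite[eq.~(24)]{Hennig}.

\section{Theorems}\label{s:thm}

The Einstein equations are $G_{ab}+\Lambda\mathbf g_{ab}=8\pi T_{ab}$. Let
$\Su$ be a closed spacelike surface of codimension two, with induced metric
$g$, scalar curvature $\Sc$ and area $A$. Let $\ell,k$ be future null normals
with $\ell\cdot k=-1$, and put $\Omega_a=-k_b\nabla_a\ell^b$ on tangent
vectors. The surface is \emph{marginally trapped} if $\theta^{(\ell)}=0$. It is
\emph{stable} if $\delta_X\theta^{(\ell)}\geq0$ for some $X=\gamma\ell-\psi k$
with $\gamma\geq0$ and $\psi>0$.

We call $\Su$ \emph{$G$-symmetric} if the group $G$ acts on it preserving $g$
and, for some scaling of $\ell$, the form $\Omega$. No symmetry is required of
$\psi$, of $\gamma$, or of the surrounding spacetime. The angular momentum of a
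Killing field $\eta$ of $g$ is
\[
  J(\eta)=\frac1{8\pi}\int_\Su\Omega(\eta)\,dA .
\]
It does not depend on the scaling of $\ell$.

Let $U(n)$ act in the standard way on $S^{2n}\subset\mathbb C^n\oplus\mathbb R$,
and let $\eta$ generate $z\mapsto e^{it}z$. The $n$ coordinate planes carry the
same angular momentum $J=J(\eta)/n$. We write the unit metric of $S^{2n-1}$ as
$\sigma^2+g_{FS}$, where $\sigma(\eta)=1$ and $g_{FS}$ is the Fubini--Study
metric. Throughout, $N=2n-1$.

\begin{theorem}\label{t:1}
Let $D=2n+2$ with $n\geq2$. Let $\Su\cong S^{2n}$ be a stable,
$U(n)$-symmetric, marginally trapped surface in a spacetime with $\Lambda\geq0$
that satisfies the dominant energy condition. Then
\begin{equation}\label{eq:main}
  8\pi|J|\leq\sqrt{D-3}\,A\quad(=\text{Extreme Myers--Perry throat}).
\end{equation}
If equality holds, then $\Lambda=0$, $T(\ell,k)=0$ on $\Su$, and there are a
constant $R>0$ and a coordinate $x\in[-1,1]$ such that
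\begin{equation}\label{eq:throat}
\begin{gathered}
  g=R^2\Big[\frac{1+Nx^2}{2n(1-x^2)}\,dx^2+\frac{2n(1-x^2)}{1+Nx^2}\,\sigma^2
     +(1-x^2)\,g_{FS}\Big],\\
  \Omega(\eta)=\pm\frac{2n\sqrt N\,(1-x^2)}{(1+Nx^2)^2}.
\end{gathered}
\end{equation}
These are the horizon data of the extreme Myers--Perry black hole with equal
spins, which attains equality.
\end{theorem}

For $n=1$ the statement reduces to \eqref{eq:AJ}. That inequality was proved for
stationary horizons in \cite{HAC} and for dynamical ones in \cite{DR,JRD}.
Hollands \cite{Hollands} extended it to horizons with $U(1)^{D-3}$ symmetry,
and five-dimensional theories with matter were treated in \cite{PS,AKK}. All of
these dynamical results rest on a harmonic map functional. For $D\geq6$ the
torus $U(1)^{D-3}$ cannot act effectively on $S^{D-2}$, so they do not apply to
spherical horizons. Our proof uses a monotone quantity instead. The geometry
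\eqref{eq:throat} is known from \cite{FKLR}.

The second theorem shows that the group $U(n)$ is really needed. Write
$\mathbb R^{D-1}=\mathbb C^{n_1}\oplus\dots\oplus\mathbb C^{n_m}\oplus\mathbb R^l$.
Let $G=U(n_1)\times\dots\times U(n_m)$ act on the unit sphere, and let $\eta_i$
generate the centre of the $i$-th factor.

\begin{theorem}\label{t:2}
Suppose that $D-1-2n_i\geq3$ for every $i$. Let $A>0$ and
$J_1,\dots,J_m\in\mathbb R$ be arbitrary. Then there is a spacetime with
$\Lambda=0$, satisfying the dominant energy condition, that contains a
$G$-symmetric marginally trapped sphere with area $A$, with $J(\eta_i)=J_i$,
and with $\delta_X\theta^{(\ell)}>0$ for an admissible $X$.
\end{theorem}

The hypothesis holds for the maximal torus in every dimension $D\geq6$. In
particular \eqref{eq:MP} fails for stable horizons when $n\geq2$. If $D=2n+2$
and $\sum n_i=n$, the hypothesis holds exactly when $m\geq2$. Among these
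groups, therefore, an area--angular momentum inequality exists if and only if
$G=U(n)$.

For the last theorem let $D=4$. Write $T=T^{EM}+T^M$, where $T^{EM}$ is the
Maxwell stress tensor. Let $E$ and $B$ be the normal components of the electric
and magnetic fields on $\Su$. Then $8\pi T^{EM}(\ell,k)=E^2+B^2$, and the
charges are
\[
  Q_E=\frac1{4\pi}\int_\Su E\,dA,\qquad Q_B=\frac1{4\pi}\int_\Su B\,dA,\qquad
  Q^2=Q_E^2+Q_B^2 .
\]
Suppose that $\Su$ is an axially symmetric sphere and that $E,B$ are invariant.
Define potentials by $d\phi_E=E\,\iota_\eta dA$ and
$d\phi_B=B\,\iota_\eta dA$, each with opposite values at the two poles. The
angular momentum, including the contribution of the field, is \cite{GJR,BK}
\begin{equation}\label{eq:Jem}
  J=\frac1{8\pi}\int_\Su\big(\Omega(\eta)+\phi_BE-\phi_EB\big)\,dA .
\end{equation}

\begin{theorem}\label{t:3}
Let $D=4$, let $\Lambda$ have any sign, and let $T^M$ satisfy the dominant
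energy condition. Let $\Su$ be a stable, axially symmetric, marginally trapped
sphere with invariant $E$ and $B$. Then \eqref{eq:KN} holds, and both factors
on its right side are non-negative. Equality holds if and only if
$(g,\Omega(\eta),E,B)$ are the data of a degenerate Kerr--Newman--(anti-)de
Sitter horizon.
\end{theorem}

The new case is $\Lambda<0$, which is Hennig's conjecture. The case $\Lambda=0$
is due to Gabach Cl\'ement, Jaramillo and Reiris \cite{GJR}. The case
$\Lambda>0$ is due to Gabach Cl\'ement, Reiris and Simon \cite{GRS} without
charge, and to Bryden and Khuri \cite{BK} with charge. The functional minimized
in \cite{GRS,BK} is unbounded below when $\Lambda<0$. For that sign,
non-negativity of the first factor was proved by Simon \cite{Simon}. Our proof
does not distinguish between the signs.

\section{Proofs}\label{s:proofs}

We use two known facts about marginally trapped surfaces. The first is the
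variation formula \cite{AMS}
\begin{equation}\label{eq:var}
  \delta_X\theta^{(\ell)}=L\psi-\psi\big(\Lambda+8\pi T(\ell,k)\big)
  -\gamma\big(|\chi|^2+8\pi T(\ell,\ell)\big),
\end{equation}
where $\chi$ is the second fundamental form along $\ell$ and
\[
  L\psi=-\Delta\psi+2\Omega\cdot\nabla\psi
  +\big(\tfrac12\Sc+\Div\Omega-|\Omega|^2\big)\psi .
\]
The second is that a compact section of a degenerate Killing horizon is stable:
it has $\delta_{-\psi k}\theta^{(\ell)}=0$ for some $\psi>0$ \cite{Mars,LR}.

\subsection{The stability equation}

Let $\Su\cong S^{2n}$ be $U(n)$-symmetric, with $n\geq1$. Let $s\in[0,s_*]$ be
the distance from one pole, and denote $d/ds$ by a dot. Then
\[
  g=ds^2+a^2\sigma^2+b^2g_{FS},\qquad \Omega=\Omega_s\,ds+w\,\sigma,\qquad
  w=\Omega(\eta),
\]
where the coefficients depend only on $s$. For $n=1$ the function $b$ is
absent. At the poles $a=b=0$. Moreover $\dot a=\dot b=1$ at $s=0$ and
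$\dot a=\dot b=-1$ at $s=s_*$.

The following reduction is a standard one; compare \cite{GS,AMS,JRD}.

\begin{lemma}\label{l:u}
Assume that $\Su$ is stable and that $T(\ell,\ell)\geq0$. Let $\mu$ be an
invariant function with $\mu\leq\Lambda+8\pi T(\ell,k)$. Then there are a
positive function $u\in C^\infty[0,s_*]$ and an invariant function $\Ex\geq0$
such that, away from the poles,
\begin{equation}\label{eq:u}
  -\frac{\Delta u}{u}+\frac{\Sc}{2}-\frac{w^2}{a^2}=\mu+\Ex .
\end{equation}
If $\Ex\equiv0$, then $\mu=\Lambda+8\pi T(\ell,k)$.
\end{lemma}

\begin{proof}
By \eqref{eq:var},
$f:=L\psi-\mu\psi\geq\psi(\Lambda+8\pi T(\ell,k)-\mu)\geq0$. The operator
$L-\mu$ is invariant. Averaging over the group therefore gives
$L\bar\psi-\mu\bar\psi=\bar f$, with $\bar\psi>0$ and $\bar f\geq0$ invariant.
Put $u=\bar\psi\exp(-\int_0^s\Omega_s)$ and $\Ex=\bar f/\bar\psi$. The form
$w\sigma$ is divergence free and orthogonal to $ds$, so $L\bar\psi/\bar\psi$
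equals the left side of \eqref{eq:u}. Finally, $\bar f\equiv0$ forces
$f\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}

Apply Lemma \ref{l:u} with $\mu=0$, and put $v=ab^{2n-2}$. Then
\[
  A=|S^N|\int v\,ds,\qquad 8\pi nJ=|S^N|\int wv\,ds .
\]
Equation \eqref{eq:u} is even in $w$, so we may assume $J\geq0$. We must show
that
\begin{equation}\label{eq:goal}
  \int_0^{s_*}\big(w-n\sqrt N\big)v\,ds\leq0 .
\end{equation}

\paragraph{Step 1: a first order equation.}
Introduce the area radius $r$ of the orbits and the scale invariant quantities
\begin{gather*}
  r=v^{1/N},\qquad \xi=\frac{a^2}{b^2},\qquad
  \varepsilon=\frac ar=\xi^{(n-1)/N},\\
  \rho=\dot r,\qquad \zeta=r\Big(\frac{\dot a}{a}-\frac{\dot b}{b}\Big),\qquad
  h=\frac rN\,\frac{d}{ds}\log(uv).
\end{gather*}
Half the scalar curvature of an orbit is
\[
  (n-1)\Big(\frac{2n}{b^2}-\frac{a^2}{b^4}\Big)=\frac{(n-1)W(\xi)}{r^2},\qquad
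  W(\xi):=\xi^{1/N}(2n-\xi).
\]
We have $W(\xi)\leq N$, with equality only at $\xi=1$. The orbits have mean
curvature $\Theta=N\rho/r$, and their second fundamental form has squared norm
$r^{-2}(N\rho^2+2(n-1)\zeta^2/N)$. With $H=Nh/r$ we obtain
\begin{align*}
  \frac{\Sc}{2}&=\frac{(n-1)W}{r^2}-\dot\Theta-\frac{\Theta^2}{2}
     -\frac1{r^2}\Big(\frac N2\rho^2+\frac{n-1}{N}\zeta^2\Big),\\
  \frac{\Delta u}{u}&=\dot H-\dot\Theta+H(H-\Theta).
\end{align*}
Insert these in \eqref{eq:u} and use $N^2+N=2nN$. The result is
\begin{equation}\label{eq:ric}
  -Nr\dot h=nN(\rho-h)^2+\frac{n-1}{N}\zeta^2+\frac{w^2}{\varepsilon^2}
   +r^2\Ex+(n-1)\big(Nh^2-W(\xi)\big).
\end{equation}
Since $\dot u/u$ is bounded, $h\to1$ as $s\to0$ and $h\to-1$ as $s\to s_*$.

\paragraph{Step 2: the range of $h$.}
This step is an analogue of Geroch's argument for the positivity of the Hawking
mass \cite{Geroch}. Equation \eqref{eq:ric} gives
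\[
  r\dot h\leq(n-1)(1-h^2),
\]
so $h$ decreases wherever $|h|>1$. If $h(s_0)>1$, then $h\geq h(s_0)$ on
$(0,s_0]$, which contradicts the limit at $0$. If $h(s_0)<-1$, then
$h\leq h(s_0)$ on $[s_0,s_*)$, which contradicts the limit at $s_*$. Hence
$|h|\leq1$.

By Gronwall's inequality, once $h<1$ it stays below $1$, and once $h=-1$ it
stays equal to $-1$. So there are $0\leq s_1<s_2\leq s_*$ such that
\[
  h=1\text{ on }(0,s_1),\qquad |h|<1\text{ on }(s_1,s_2),\qquad
  h=-1\text{ on }(s_2,s_*).
\]
On the two outer intervals, which may be empty, every term on the right of
\eqref{eq:ric} must vanish. There we have
\begin{equation}\label{eq:flat}
  \rho=h,\qquad \varepsilon=1,\qquad w=0 .
\end{equation}

\paragraph{Step 3: the monotone quantity.}
For $x\in[-1,1]$ define
\[
  \xi_0=\frac{2n}{1+Nx^2},\qquad Y=\xi_0^{\,n/N},\qquad
  K=\frac{d(xY)}{dx}=\frac{1-x^2}{1+Nx^2}\,Y .
\]
The map $x\mapsto xY$ is an increasing bijection of $[-1,1]$. By Step 2 we can
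therefore define $x(s)$ by
\[
  h=-x\,Y(x).
\]
This function is continuous on $[0,s_*]$ and smooth on $(s_1,s_2)$, where
$K\dot x=-\dot h$. Set
\[
  F=\frac{\sqrt N}{2}\,x\,a\,v=\frac{\sqrt N}{2}\,x\,\varepsilon\,r^{2n}.
\]
Then $F$ is continuous and $F(0)=F(s_*)=0$. We claim that
\begin{equation}\label{eq:mono}
  \dot F\geq\big(w-n\sqrt N\big)v
\end{equation}
on each of the three intervals. Integrating this gives \eqref{eq:goal}.

On the outer intervals $x=-h$, and \eqref{eq:flat} gives
$\dot F=-n\sqrt N\,v$ and $w=0$. So \eqref{eq:mono} holds there with equality.

On $(s_1,s_2)$ we have $K>0$ and
$r\dot\varepsilon/\varepsilon=2(n-1)\zeta/N$. Differentiating $F$ gives
\begin{multline*}
  \frac{2\sqrt NK}{\varepsilon}\Big(\frac{\dot F}{v}-w+n\sqrt N\Big)\\
  =-Nr\dot h+2nNKx\rho+2(n-1)Kx\zeta-\frac{2\sqrt NKw}{\varepsilon}
   +\frac{2nNK}{\varepsilon}.
\end{multline*}
Substitute \eqref{eq:ric} and complete the squares in $\rho$, $\zeta$ and $w$.
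The right side becomes
\begin{equation}\label{eq:squares}
  nN(\rho-h+Kx)^2+\frac{n-1}{N}(\zeta+NKx)^2
  +\Big(\frac w\varepsilon-\sqrt NK\Big)^2+r^2\Ex+\Gamma,
\end{equation}
where
\[
  \Gamma=(n-1)\big(Nh^2-W(\xi)\big)-NK^2(1+Nx^2)+2nNKxh
  +\frac{2nNK}{\varepsilon}.
\]
To find the sign of $\Gamma$, write $\xi=\xi_0\,y^N$ with $y>0$. Since
$\xi_0^{1/N}=Y^2/\xi_0$ and $\varepsilon=y^{n-1}\xi_0/Y$, we have
\begin{gather*}
  W(\xi)=Y^2y\,(1+Nx^2-y^N),\qquad
  \frac{2nK}{\varepsilon}=Y^2(1-x^2)\,y^{1-n},\\
  K^2(1+Nx^2)-2nKxh=Y^2(1-x^2).
\end{gather*}
Therefore
\begin{align*}
  \frac{\Gamma}{Y^2}
  &=(n-1)\big[Nx^2-(1+Nx^2)y+y^{2n}\big]+N(1-x^2)\big[y^{1-n}-1\big]\\
  &=(n-1)\big[y^{2n}-2ny+N\big]+N(1-x^2)\big[y^{1-n}+(n-1)y-n\big].
\end{align*}
Each bracket in the last line is a strictly convex function of $y$ with a
double zero at $y=1$. So $\Gamma\geq0$, with equality only for $y=1$. This
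proves \eqref{eq:mono}, and hence \eqref{eq:main}.

\paragraph{Step 4: equality.}
If equality holds in \eqref{eq:goal}, every term of \eqref{eq:squares} vanishes
on $(s_1,s_2)$. Thus
\[
  \xi=\xi_0,\qquad \rho=-x(Y+K),\qquad \zeta=-NKx,\qquad
  w=\sqrt NK\varepsilon,\qquad \Ex=0 .
\]
Then $W(\xi)=Nh^2$, and \eqref{eq:ric} reduces to
$r\dot x=K(1+Nx^2)=Y(1-x^2)$. So $x$ is a coordinate on $(s_1,s_2)$, and
\[
  \frac{d\log r}{dx}=\frac{\rho}{r\dot x}=-\frac{x}{1-x^2}-\frac{x}{1+Nx^2},
  \qquad r=R\sqrt{1-x^2}\;\xi_0^{1/(2N)}
\]
for some constant $R>0$. In particular $r\to0$ as $x\to\pm1$, which forces
$s_1=0$ and $s_2=s_*$. It follows that
\[
  b^2=R^2(1-x^2),\qquad a^2=\xi_0b^2,\qquad
  ds^2=\frac{R^2dx^2}{\xi_0(1-x^2)},\qquad
  w=\sqrt N\,\xi_0\,\frac{1-x^2}{1+Nx^2}.
\]
This is \eqref{eq:throat}. Since $\Ex\equiv0$, Lemma \ref{l:u} gives
$\Lambda+8\pi T(\ell,k)=0$. Both terms are non-negative, so both vanish.

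Conversely, the horizon of the extreme Myers--Perry black hole with equal spins
is $U(n)$-symmetric. It is stable because it is degenerate, and it gives
equality by \eqref{eq:MP}. By what we have just shown, its data are
\eqref{eq:throat}. \qed

\subsection{Proof of Theorem \ref{t:2}}

Let $d=D-2$ and $c_i=d+1-2n_i\geq3$. Note that $d\geq4$.

\paragraph{Step 1: reduction to the sphere.}
Let $g$ be an invariant metric on $S^d$, and let $\Omega$ be an invariant
divergence-free form with $|\Omega|^2<\Sc/2$. Near $\Su=\{t=z=0\}$ consider
\[
  \mathbf g=-dt^2+dz^2+(1+\kappa z^2)g
  +2t\,(dz\otimes\Omega+\Omega\otimes dz)+t^2S .
\]
Here $\kappa>0$ is a small constant, and $S$ is a symmetric tensor on
$S^d\times\mathbb R$. Along $\Su$ the constraint equations of the slice $t=0$
give zero momentum density and
\[
  8\pi T(\partial_t,\partial_t)=\tfrac12\Sc-|\Omega|^2-d\kappa>0 .
\]
The tensor $S$ enters the spatial Einstein tensor at $t=0$ through the
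invertible map $S\mapsto S-(\operatorname{tr}S)\,\mathbf g|_{t=0}$. We choose it
so that the spatial stress vanishes on $\Su$. The dominant energy condition
then holds strictly on $\Su$, and hence on a neighbourhood of $\Su$, which we
take as the spacetime.

In the slice $t=0$, the level sets of $z$ have outgoing expansion
$d\kappa z/(1+\kappa z^2)$. So $\Su$ is marginally trapped, and
$\delta_X\theta^{(\ell)}>0$ for $X=\partial_z=\ell/2-k$, where
$\ell=\partial_t+\partial_z$. Its data are $(g,\Omega)$.

Multiplying $g$ by a constant, with $\Omega$ fixed, preserves the conditions on
the pair. It multiplies $A$ and all the $J(\eta_i)$ by the same factor. So it
suffices to realize arbitrary ratios $J(\eta_i)/A$.

\paragraph{Step 2: the metric.}
We concentrate area near the spheres $S^d\cap\mathbb C^{n_i}$, which have
codimension $c_i\geq3$. This is in the spirit of the surgery theorems for
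positive scalar curvature \cite{SY,GL}.

Let $g_0$ be the unit metric, $L_0=-\Delta_0+d(d-2)/4$, and $p=2d/(d-2)>2$. Put
$\rho_i^2=1-|\eta_i|_0^2$ and $f_i=(\epsilon^2+\rho_i^2)^{-1/2}$, with
$0<\epsilon<1$. Below, $C$ denotes positive constants independent of
$\epsilon$. Since $c_i\geq3$, we can fix $\nu_i$ with
\[
  (c_i-1)/p<\nu_i<c_i-2 .
\]
On functions of $\tau=\rho_i^2$ we have
$\Delta_0=4\tau(1-\tau)\partial_\tau^2+2(c_i-(d+1)\tau)\partial_\tau$. Using
$\tau f_i^2\leq1$, we find
\[
  -\Delta_0f_i^{\nu_i}\geq\nu_i(c_i-2-\nu_i)f_i^{\nu_i+2}
  -\nu_i(d+1)f_i^{\nu_i}.
\]
Hence, for a large constant $C_i$ independent of $\epsilon$, the function
$U_i=f_i^{\nu_i}+C_i$ satisfies $L_0U_i\geq C^{-1}f_i^{\nu_i+2}$. Define
\[
  I_i=\int U_i^p\,dA_0,\qquad U=\sum_iI_i^{-1/p}U_i,\qquad g=U^{4/(d-2)}g_0 .
\]
Then $A=\int U^p\,dA_0\leq m^p$ by Minkowski's inequality, and
\[
  \Sc\,U^{4/(d-2)}=\frac{4(d-1)}{d-2}\,\frac{L_0U}{U}>0 .
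\]

\paragraph{Step 3: the rotation.}
For constants $|\omega_i|\leq1/2$, let $\Omega$ be the $g$-dual of the vector
field $\Sc^{1/2}U^{-2/(d-2)}\sum_i\omega_i\eta_i$. It is smooth, invariant and
divergence free. The $\eta_i$ are mutually orthogonal and
$\sum_i|\eta_i|_0^2\leq1$, so $|\Omega|^2\leq\Sc/4$. Moreover
$8\pi J(\eta_i)=\omega_iM_i$, where $M_i$ does not depend on the $\omega_j$ and
\begin{gather*}
  M_i\geq\int(L_0U)^{1/2}U^{p-1/2}|\eta_i|_0^2\,dA_0\geq\frac{B_i}{C\,I_i},\\
  B_i:=\int_{\rho_i<1/2}f_i^{\,p\nu_i+1}\,dA_0 .
\end{gather*}
Since $p\nu_i+1>c_i$, we have $B_i\to\infty$ as $\epsilon\to0$. For any
$\beta>0$, splitting the integral $I_i$ at $f_i=\beta$ gives
$I_i\leq C(1+\beta^{p\nu_i}+B_i/\beta)$. Hence $I_i/B_i\to0$.

Thus $M_i/A\to\infty$ for all $i$ at once. Taking $\epsilon$ small and then
choosing the $\omega_i$ gives any prescribed ratios. \qed

\subsection{Proof of Theorem \ref{t:3}}

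Put $A=4\pi R^2$, $\lambda=\Lambda R^2$, $q^2=Q^2/R^2$ and $j=8\pi J/A$. With
\[
  c_1=1-\lambda-q^2,\qquad c_2=1-\lambda/3+q^2,
\]
the claim is that $c_1,c_2\geq0$ and $j^2\leq c_1c_2$.

\paragraph{Step 1: the area coordinate.}
As in \cite{AEPV,DR}, let $dx=a\,ds/R^2$ with $x\in[-1,1]$, and denote $d/dx$
by a prime. Then
\[
  g=R^2\Big(\frac{dx^2}{P}+P\,d\varphi^2\Big),\qquad P(\pm1)=0,\qquad
  P'(\pm1)=\mp2,\qquad \Sc=-\frac{P''}{R^2}.
\]
Orient $x$ so that $\phi_E'=R^2E$, and let $Z=(\phi_E-i\phi_B)/R$. Then
$|Z'|^2=R^2(E^2+B^2)$ and $Z(\pm1)=\pm Z_1$, where $Z_1=(Q_E-iQ_B)/R$.
Definition \eqref{eq:Jem} becomes
\[
  2j=\int_{-1}^1\big(w+\im(\bar ZZ')\big)\,dx .
\]
Lemma \ref{l:u}, with $\mu=\Lambda+E^2+B^2$, gives
\begin{equation}\label{eq:u4}
  -\frac{(Pu')'}{u}-\frac{P''}{2}-\frac{w^2}{P}-\lambda-|Z'|^2=R^2\Ex\geq0 .
\end{equation}
The substitution $(w,Z)\to(-w,\bar Z)$ preserves \eqref{eq:u4} and reverses the
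sign of $j$. So we may assume $j\geq0$.

\paragraph{Step 2: the test function.}
For $\beta\geq0$ let $\alpha=(1+\beta^2x^2)^{1/2}$, so that
$\alpha''=\beta^2/\alpha^3$. The function $\alpha^2$ has the form of the warp
factor of the extreme near-horizon geometries \cite{KL}. Unlike the test
functions of \cite{GRS,BK}, it does not involve the metric function $P$.

Multiply \eqref{eq:u4} by $\alpha^2$ and integrate. Since $Pu'=a\dot u$
vanishes at the poles,
\begin{gather*}
  -\int\frac{(Pu')'}{u}\,\alpha^2=\int P\alpha'^2
     -\int P\alpha^2\Big(\frac{u'}{u}-\frac{\alpha'}{\alpha}\Big)^2,\\
  \int\Big(P\alpha'^2-\frac{P''}{2}\alpha^2\Big)
     =2(1+\beta^2)-\int\frac{\beta^2P}{\alpha^2}.
\end{gather*}
Completing the square in $w$, we obtain
\begin{equation}\label{eq:id}
  2(1+\beta^2)-2\lambda\Big(1+\frac{\beta^2}{3}\Big)-4\beta j
  =\mathcal D+\mathcal M,
\end{equation}
where
\begin{align*}
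  \mathcal D&=\int\Big[R^2\Ex\alpha^2
    +P\alpha^2\Big(\frac{u'}{u}-\frac{\alpha'}{\alpha}\Big)^2
    +\frac{(\beta P-w\alpha^2)^2}{P\alpha^2}\Big]dx\geq0,\\
  \mathcal M&=\int\big[\alpha^2|Z'|^2-2\beta\im(\bar ZZ')\big]dx .
\end{align*}

\paragraph{Step 3: the Maxwell field.}
We claim that
\begin{equation}\label{eq:max}
  \mathcal M\geq2q^2(1-\beta^2),\quad\text{with equality only for}\quad
  Z=Z_1\frac{x-i\beta}{1-i\beta x}.
\end{equation}
For $\beta=0$ this is the Cauchy--Schwarz inequality. For $\beta>0$ put
$\beta x=\tan\tau$ and $Z=e^{i\tau}\Phi$, with
$|\tau|\leq\tau_0=\arctan\beta$. Then
\[
  \mathcal M=\beta\int_{-\tau_0}^{\tau_0}\big(|\Phi_\tau|^2-|\Phi|^2\big)d\tau,
  \qquad \Phi(\pm\tau_0)=\pm Z_1e^{\mp i\tau_0}.
\]
Because $2\tau_0<\pi$, this quadratic form is positive definite on functions
that vanish at both ends. Its unique minimizer with the given boundary values
is therefore the solution of $\Phi_{\tau\tau}=-\Phi$, namely
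$\Phi=Z_1(\beta^{-1}\sin\tau-i\beta\cos\tau)$. The minimum is
$\beta[\operatorname{Re}\bar\Phi\Phi_\tau]_{-\tau_0}^{\tau_0}=2q^2(1-\beta^2)$.
This proves \eqref{eq:max}.

Combining \eqref{eq:id} and \eqref{eq:max} gives
\[
  2\beta j\leq c_1+\beta^2c_2\qquad\text{for all }\beta\geq0 .
\]
Taking $\beta=0$ gives $c_1\geq0$. Hence $\lambda\leq1$ and $c_2>0$. Optimizing
in $\beta$ gives $j^2\leq c_1c_2$.

\paragraph{Step 4: equality.}
Suppose that $j^2=c_1c_2$, and take $\beta^2=c_1/c_2$. Then $\mathcal D=0$, and
\eqref{eq:max} is an equality. So $\Ex=0$, $u$ is a multiple of $\alpha$,
$w=\beta P/\alpha^2$, and $Z$ is given by \eqref{eq:max}. For
$\tilde P=\alpha^2P$, equation \eqref{eq:u4} becomes
\[
  \tfrac12\alpha^2\tilde P''-\beta^2x\tilde P'+\beta^2\tilde P
  =-\lambda\alpha^4-q^2(1+\beta^2)^2 .
\]
The initial conditions are $\tilde P(-1)=0$ and $\tilde P'(-1)=2(1+\beta^2)$.
Using $\beta^2c_2=c_1$, one checks that the unique solution is
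\[
  \tilde P=(1-x^2)\Big(1+\beta^2-\frac{\lambda\beta^2}{3}(1-x^2)\Big).
\]
The data are thus determined by $A$, $J$, $Q_E$, $Q_B$ and $\Lambda$.

It remains to identify them. Consider the Kerr--Newman--(anti-)de Sitter
solution with horizon radius $r_+=R/\sqrt{P(0)}$, rotation parameter
$\mathsf a=\pm\beta r_+$ and charges $Q_E,Q_B$. Here
$\Xi:=1+\Lambda\mathsf a^2/3=(1+\beta^2)/P(0)>0$, and the horizon area is
$4\pi(r_+^2+\mathsf a^2)/\Xi=A$. The horizon is degenerate when
\[
  r_+^2-\mathsf a^2-\Lambda r_+^2\big(r_+^2+\mathsf a^2/3\big)=\Xi^2Q^2,
\]
and this condition is equivalent to $\beta^2c_2=c_1$. The horizon is therefore
stable and gives equality in \eqref{eq:KN}. For the appropriate sign of
$\mathsf a$ it has angular momentum $J$, so its data coincide with those of
$\Su$. Conversely, every degenerate horizon of the family gives equality
\cite{CCK,Hennig}. \qed

\section{Open problems}\label{s:open}

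Our results leave the following questions unanswered.

\begin{itemize}
\item Extend Theorem \ref{t:1} to $\Lambda<0$.
\end{itemize}
Write $A=|S^{2n}|R^{2n}$. The extreme Myers--Perry--anti-de Sitter horizons
suggest the inequality
\[
  \Big(\frac{8\pi J}{A}\Big)^2\leq\Big(2n-1-\frac{\Lambda R^2}{n}\Big)
  \Big(1-\frac{\Lambda R^2}{n(2n+1)}\Big).
\]
We have proved this for $n=1$ and for $\Lambda=0$. For $n\geq2$ and $\Lambda<0$
our argument stops at Step 2 of the proof of Theorem \ref{t:1}, because $|h|$
can exceed $1$.

\begin{itemize}
\item Decide whether \eqref{eq:MP} can fail for an outermost horizon in
asymptotically flat vacuum data.
\end{itemize}
The examples of Theorem \ref{t:2} are local and contain matter. They show that
stability and the energy condition, the hypotheses that give \eqref{eq:AJ}, are
not enough when the spins are unequal. They say nothing about stronger, global
hypotheses.

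\begin{thebibliography}{99}
\small
\bibitem{AKK} A.~Alaee, M.~Khuri and H.~Kunduri, Bounding horizon area by
angular momentum, charge, and cosmological constant in 5-dimensional minimal
supergravity, arXiv:1712.01764.
\bibitem{AMS} L.~Andersson, M.~Mars and W.~Simon, Adv. Theor. Math. Phys. 12
(2008) 853.
\bibitem{AEPV} A.~Ashtekar, J.~Engle, T.~Pawlowski and C.~Van Den Broeck,
Class. Quantum Grav. 21 (2004) 2549.
\bibitem{BK} E.~T. Bryden and M.~A. Khuri, The area-angular momentum-charge
inequality for black holes with positive cosmological constant,
arXiv:1611.10287.
\bibitem{CCK} M.~M. Caldarelli, G.~Cognola and D.~Klemm, Class. Quantum Grav.
17 (2000) 399.
\bibitem{Dain} S.~Dain, Geometric inequalities for black holes,
arXiv:1401.8166.
\bibitem{DR} S.~Dain and M.~Reiris, Phys. Rev. Lett. 107 (2011) 051101.
\bibitem{EM} R.~Emparan and R.~C. Myers, JHEP 09 (2003) 025.
\bibitem{FKLR} P.~Figueras, H.~K. Kunduri, J.~Lucietti and M.~Rangamani,
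Extremal vacuum black holes in higher dimensions, arXiv:0803.2998.
\bibitem{GJR} M.~E. Gabach Cl\'ement, J.~L. Jaramillo and M.~Reiris, Class.
Quantum Grav. 30 (2013) 065017.
\bibitem{GRS} M.~E. Gabach Cl\'ement, M.~Reiris and W.~Simon, The area-angular
momentum inequality for black holes in cosmological spacetimes,
arXiv:1501.07243.
\bibitem{GS} G.~J. Galloway and R.~Schoen, Commun. Math. Phys. 266 (2006) 571.
\bibitem{Geroch} R.~Geroch, Ann. N.Y. Acad. Sci. 224 (1973) 108.
\bibitem{GL} M.~Gromov and H.~B. Lawson, Ann. of Math. 111 (1980) 423.
\bibitem{HKWX} Q.~Han, M.~Khuri, G.~Weinstein and J.~Xiong, Kerr black hole
uniqueness, arXiv:2608.23325.
\bibitem{Hennig} J.~Hennig, Geometric relations for rotating and charged AdS
black holes, arXiv:1402.5198.
\bibitem{HAC} J.~Hennig, M.~Ansorg and C.~Cederbaum, Class. Quantum Grav. 25
(2008) 162002.
\bibitem{Hollands} S.~Hollands, Horizon area-angular momentum inequality in
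higher dimensional spacetimes, arXiv:1110.5814.
\bibitem{JRD} J.~L. Jaramillo, M.~Reiris and S.~Dain, Phys. Rev. D 84 (2011)
121503.
\bibitem{KL} H.~K. Kunduri and J.~Lucietti, Class. Quantum Grav. 26 (2009)
055019.
\bibitem{LR} J.~Lucietti and H.~S. Reall, Phys. Rev. D 86 (2012) 104030.
\bibitem{Mars} M.~Mars, Class. Quantum Grav. 29 (2012) 145019.
\bibitem{MP} R.~C. Myers and M.~J. Perry, Ann. Phys. 172 (1986) 304.
\bibitem{OAI} OpenAI, The Kerr--Newman Penrose inequality for axisymmetric
electrovacuum exteriors, preprint (2026), github.com/openai/math.
\bibitem{PS} T.-T. Paetz and W.~Simon, Marginally outer trapped surfaces in
higher dimensions, arXiv:1302.3052.
\bibitem{SY} R.~Schoen and S.-T. Yau, Manuscripta Math. 28 (1979) 159.
\bibitem{Simon} W.~Simon, Class. Quantum Grav. 29 (2012) 062001.
\end{thebibliography}

\end{document}
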